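\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{restateDet}{Theorem~\ref{thm:main} (restated)}
\newtheorem*{restateRand}{Theorem~\ref{thm:rand} (restated)}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Open Problem}

\newcommand{\msg}{\mathsf{msg}}
\newcommand{\Ent}{\mathsf{Ent}}
\newcommand{\cH}{\mathcal{H}}

\newcommand{\thmMain}{Let $2\le k\le n/4$. If a deterministic algorithm in the
distributed sketching model decides $k$-edge connectivity on simple $n$-node
graphs using $L$-bit messages, then
\[
  L\ \ge\ \frac{k}{16}\,\log_2\bigl(\lfloor n/k\rfloor-2\bigr).
\]
In particular, $L\ge k/16$ and $L=\Omega(k\log(n/k))$.}

\newcommand{\thmRand}{Let $2\le k\le n/4$. If an algorithm with shared randomness
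decides $k$-edge connectivity using $L$-bit messages, and errs with probability
at most $1/3$ on each simple $n$-node graph, then $L\ge k/200$.}

\title{A Short Proof of the Lower Bound for $k$-Edge Connectivity\\
in the Distributed Sketching Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of deciding whether an $n$-node graph is $k$-edge
connected when each node sees only its own neighbors and sends one message to a
referee. Robinson and Tan (PODS 2026) proved that deterministic algorithms need
messages of $\Omega(k)$ bits, for super-constant $k=O(\sqrt n)$.

We give a one-page proof of their theorem that uses only counting. It also
yields a stronger statement: $\Omega(k\log(n/k))$ bits are needed for every
$2\le k\le n/4$. A short addition shows that randomized algorithms with constant
error need $\Omega(k)$ bits.

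The proof shows that two sketches per node suffice to reconstruct any
$\lceil k/2\rceil$-regular graph. To obtain this, we combine the reconstruction
method of Becker et al.\ (IPDPS 2011) with a variant of Zelke's two-clique gadget
for minimum cut in graph streams.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the distributed graph sketching model~\cite{BMN11}, the $n$ nodes of an
undirected graph are players who know only their own neighborhoods. They
simultaneously send one message each, called a \emph{sketch}, to a referee, who
has no other information about the edges and must answer a question about the
graph. The cost of an algorithm is the length of its longest sketch. Sketches of
$O(n)$ bits can describe the whole graph, and the goal is to understand when much
shorter ones are enough. Our subject is \emph{$k$-edge connectivity}: does the
graph remain connected whenever fewer than $k$ edges are deleted?

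\subsection{Randomized Lower Bounds for Connectivity Problems}

With shared randomness, the technique of Ahn, Guha, and McGregor~\cite{AGM12}
finds a spanning forest using sketches of $O(\log^3 n)$ bits, and decides
$k$-edge connectivity using $O(k\log^3 n)$ bits. The first bound is optimal, as
shown by Nelson and Yu~\cite{NY19} for spanning forests and by Yu~\cite{Yu21} for
deciding connectivity. Robinson~\cite{Rob23} proved that
$\Omega(k\log^2(n/k))$ bits are needed to output a $k$-edge connected spanning
subgraph. That result concerns a search problem, and the randomized complexity of
the decision problem is posed as an open question in~\cite{RT26a}.

\subsection{Deterministic Lower Bounds for Connectivity Problems}

Robinson and Tan~\cite{RT26a} proved that deciding $k$-edge connectivity
deterministically takes $\Omega(k)$ bits, for every super-constant
$k\le\gamma\sqrt n$, where $\gamma>0$ is a constant. Their proof has three main
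steps. First, they use a set family with small intersections, a random partition,
and an anti-concentration bound to find pairs of neighborhoods on which a node
sends the same sketch. Second, they prove the hardness of a three-party problem,
$\mathsf{UniqueOverlap}$, using the Hilton--Milner bound for cross-intersecting
families. Third, they link the two steps by an error-free simulation.

In a later paper~\cite{RT26b}, the same authors prove an $\Omega(n^{1/3})$ bound
for connectivity, using a generalized Sauer bound and an encoding argument.
Replacing nodes by cliques, they deduce a bound of
$\Omega\bigl((n/k)^{1/3}/k\bigr)$ for $k$-edge connectivity, which also holds for
exponentially small error. This gives a second proof of the $\Omega(k)$ bound in
the range $k=O(n^{1/7})$. For small $k$, such as $k=n^{o(1)}$, their bound is
stronger than ours.

\subsection{Our Contributions}

We give a short, self-contained proof of the following result.

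\begin{theorem}\label{thm:main}
\thmMain
\end{theorem}

Every super-constant $k\le\gamma\sqrt n$ satisfies $2\le k\le n/4$ for large $n$.
Hence Theorem~\ref{thm:main} contains the main theorem of~\cite{RT26a}, and
improves it by a factor of $\log n$. The proof rests on three observations:
\begin{itemize}
\item \textbf{A cut can test for an edge.} In a $\lceil k/2\rceil$-regular graph
$H$, fewer than $k$ edges leave a pair of nodes exactly when the two nodes are
adjacent. If we attach the pair to a clique $A$ and all other nodes to a clique
$B$, then no other cut can be small.
\item \textbf{Each node has only two views.} Whichever pair we test, a node of
$H$ sees its neighbors in $H$ together with either $A$ or $B$. The views of the
clique nodes do not depend on $H$.
\item \textbf{There are many regular graphs.} Two sketches per node thus answer
all the tests, and so determine $H$. But describing $H$ takes
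$\Omega(k\log(n/k))$ bits per node.
\end{itemize}
We never have to search for neighborhoods that the algorithm confuses, and we
need neither an auxiliary communication problem nor extremal set theory. The hard
instances do not depend on the algorithm, so the argument carries over to
randomized algorithms.

\begin{theorem}\label{thm:rand}
\thmRand
\end{theorem}

Together with~\cite{AGM12}, this answers the randomized question of~\cite{RT26a}
up to a factor of $O(\log^3 n)$.

\subsection{Additional Related Work}\label{sec:related}

Both main ingredients of our proof come from earlier work. The reconstruction
method is due to Becker, Matamala, Nisse, Rapaport, Suchan, and
Todinca~\cite{BMN11}. In their lower bounds for diameter and triangle detection,
each node sends one sketch for each of its few possible views, the referee
simulates the added gadget nodes, and a counting argument finishes the proof.
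They leave connectivity open.

The gadget is adapted from Zelke's lower bound for exact minimum cut in graph
streams~\cite{Zel11}; see~\cite[Appendix~A.1]{DGL25} for an exposition. Zelke
attaches a queried pair to one clique and the remaining nodes to another, and
compares the resulting cut with the degree of an extra node. We use a regular
graph instead, so that the fixed threshold $k$ makes the comparison. The graph
of~\cite{RT26a} also consists of two $k$-edge connected sides, with nodes tied to
one of two hubs. Our contribution is to observe that such a gadget leaves each
node just two views, so that the method of~\cite{BMN11} applies to $k$-edge
connectivity.

Holm and Lolck~\cite{HL26} simulate added nodes at the referee to recover the
connected components from connectivity sketches. They also report an earlier
reduction by Lizama and Rapaport, which counts the components using two added
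nodes and twice the message length. In the streaming model, Sun and
Woodruff~\cite{SW15} prove a deterministic space bound of $\Omega(nk\log n)$ for
$k$-edge connectivity. Our proof does not invoke any of these results.

\subsection{Notation and Preliminaries}

The nodes are identified with their IDs $[n]=\{1,\dots,n\}$, and $N_H(v)$ is the
set of neighbors of $v$ in a graph $H$. Logarithms are to base $2$. A
deterministic algorithm specifies the sketch $\msg_v(N)\in\{0,1\}^L$ that node
$v$ sends when its neighborhood is $N$, and a function that maps the $n$ sketches
to the referee's answer.\footnote{If sketches may be strings of any length up to
$L$, we can pad them injectively to $L+1$ bits. A correct algorithm has $L\ge1$,
so this convention affects our bounds by at most a factor of $2$.} In a
randomized algorithm, these functions also depend on a shared random string. All
graphs that we construct are simple, so the lower bounds also apply to algorithms
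for multigraphs.

\subsection{Roadmap}

Section~\ref{sec:graph} defines the lower bound graph, and
Section~\ref{sec:simulation} shows how to simulate an algorithm on it.
Section~\ref{sec:combining} derives both theorems, and
Section~\ref{sec:conclusion} lists some remaining questions.

\section{The Lower Bound Graph}\label{sec:graph}

Let $2\le k\le n/4$, and fix an integer $r$ with $2\le r\le n/k-2$. Put
\[
  d=\lceil k/2\rceil \qquad\text{and}\qquad m=(d+1)r .
\]
Since $d+1\le k$, we have $4\le m\le n-2k$. We can therefore fix a partition of
$[n]$ into sets $V$, $A$, and $B$ with $|V|=m$ and $|A|,|B|\ge k$.

Split $V$ into $d+1$ fixed groups of $r$ nodes each. Let $\cH$ be the family of
graphs on $V$ obtained by placing a perfect matching between every two
groups.\footnote{These graphs are known as the $r$-lifts of $K_{d+1}$; see,
e.g.,~\cite{AL02}.} Every $H\in\cH$ is $d$-regular, and
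\begin{equation}\label{eq:count}
  |\cH|=(r!)^{d(d+1)/2}.
\end{equation}

For $H\in\cH$ and a two-element set $P\subseteq V$, the graph $G(H,P)$ on $[n]$
has the following edges:
\begin{enumerate}
\item[(E1)] the edges of $H$;
\item[(E2)] a clique on $A$ and a clique on $B$;
\item[(E3)] all edges between $P$ and $A$, and all edges between $V\setminus P$
and $B$.
\end{enumerate}

\begin{lemma}\label{lem:graph}
The graph $G(H,P)$ is $k$-edge connected if and only if $P$ is not an edge of $H$.
\end{lemma}

\begin{proof}
Call $A\cup P$ and $B\cup(V\setminus P)$ the two \emph{sides}. The edges between
the sides are the edges of $H$ with exactly one endpoint in $P$. If $P$ is an
edge of $H$, there are $2d-2<k$ of them, so $G(H,P)$ is not $k$-edge connected.

Otherwise, there are $2d\ge k$ of them. Delete any set of fewer than $k$ edges. A
clique on at least $k+1$ nodes stays connected, since each of its cuts has at
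least $k$ edges. The first side is the union of the cliques $A\cup\{v\}$ for
$v\in P$. These have at least $k+1$ nodes and all contain $A$, so the first side
stays connected. The same holds for the second side, using the cliques
$B\cup\{v\}$ for $v\in V\setminus P$. At least one edge between the sides
survives, so the whole graph stays connected.
\end{proof}

\section{Simulation}\label{sec:simulation}

Fix a deterministic algorithm with $L$-bit sketches. We record what each node of
$V$ would send in each of its two possible views.

\begin{definition}[Profile]\label{def:profile}
The \emph{profile} of $H\in\cH$ is the string of $2mL$ bits
\[
  \Pi(H)=\Bigl(\msg_v\bigl(N_H(v)\cup A\bigr),\
               \msg_v\bigl(N_H(v)\cup B\bigr)\Bigr)_{v\in V}.
\]
\end{definition}

\begin{lemma}\label{lem:simulation}
The referee's answer on $G(H,P)$ is determined by $\Pi(H)$ and $P$.
\end{lemma}

\begin{proof}
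It suffices to determine all $n$ sketches. A node $v\in V$ has neighborhood
$N_H(v)\cup A$ if $v\in P$, and $N_H(v)\cup B$ otherwise. In both cases, we can
read its sketch from $\Pi(H)$. A node $a\in A$ has neighborhood
$(A\setminus\{a\})\cup P$, and a node $b\in B$ has neighborhood
$(B\setminus\{b\})\cup(V\setminus P)$. The sketches of these nodes thus depend
only on $P$.
\end{proof}

\section{Combining the Pieces}\label{sec:combining}

\begin{restateDet}
\thmMain
\end{restateDet}

\begin{proof}
Take $r=\lfloor n/k\rfloor-2$. As the algorithm is correct,
Lemmas~\ref{lem:graph} and~\ref{lem:simulation} show that $\Pi(H)$ determines,
for every pair $P$, whether $P$ is an edge of $H$. Distinct graphs in $\cH$
therefore have distinct profiles, and so $2^{2mL}\ge|\cH|$. Since
$(r!)^2=\prod_{i=1}^r i(r+1-i)\ge r^r$, it follows from~\eqref{eq:count} that
\[
  2(d+1)r\cdot L\ \ge\ \log|\cH|\ \ge\ \frac{d(d+1)}{2}\cdot\frac r2\log r .
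\]
Hence $L\ge\frac d8\log r\ge\frac k{16}\log r$. The last two claims follow from
$r\ge2$ and $n/k<r+3\le r^3$.
\end{proof}

This completes the proof of the main result. For randomized algorithms, we
replace counting by the standard entropy argument for the Index problem. We write
$\Ent$ for Shannon entropy and $h$ for the binary entropy function. We use Fano's
inequality~\cite{CT06} in the following form: if some function of $Y$ equals the
bit $X$ with probability at least $2/3$, then $\Ent(X\mid Y)\le h(1/3)$.

\begin{restateRand}
\thmRand
\end{restateRand}

\begin{proof}
Take $r=2$, and choose $H\in\cH$ uniformly at random, independently of the shared
random string $R$. There are $t=d(d+1)/2$ pairs of groups. For the $i$-th pair,
let $P_i$ consist of the first node of each of the two groups, and let $X_i$
indicate whether $P_i$ is an edge of $H$. Exactly one of the two possible
matchings contains $P_i$, so $X=(X_1,\dots,X_t)$ is uniform on $\{0,1\}^t$.

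Let $\Pi$ be the profile of $H$ for the deterministic algorithm obtained by
fixing $R$. Lemma~\ref{lem:simulation} does not assume correctness, so the
referee's answer on $G(H,P_i)$ is a function of $(\Pi,R)$. By
Lemma~\ref{lem:graph}, this answer predicts $X_i$ with probability at least
$2/3$. Therefore
\[
  t=\Ent(X\mid R)
  \le\Ent(\Pi\mid R)+\sum_{i=1}^t\Ent(X_i\mid\Pi,R)
  \le 2mL+t\cdot h(1/3).
\]
Substituting $m=2(d+1)$ and $h(1/3)<0.92$ gives $L\ge0.08\,d/8\ge k/200$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

The condition $k\le n/4$ is optimal up to the constant. For
$k\ge\lfloor n/2\rfloor$, a simple graph is $k$-edge connected exactly when all
its degrees are at least $k$~\cite{Cha66}, and so one bit per node suffices. For
constant $k$, on the other hand, the graphs that we reconstruct have constant
degree, and our argument gives only $\Omega(\log n)$ bits. It does not help to
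close the gap between $\Omega(n^{1/3})$ and $O(n)$ for deterministic
connectivity.

For $2\le k\le n/4$ with $k=\Theta(n)$, both of our theorems are tight up to a
constant factor. Two questions remain for smaller $k$.

\begin{problem}
Is there a function $k=o(n)$ for which $k$-edge connectivity can be decided
deterministically with sketches of $o(n)$ bits?
\end{problem}

\begin{problem}
With constant error, where between $\Omega(k)$ and $O(k\log^3 n)$ does the
optimal sketch length lie?
\end{problem}

\end{document}
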